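# A Necessary and Sufficient Condition for Lyapunov Exponent Pairing in Hard-Sphere Systems at Constant Kinetic Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wojtkowski and Liverani, Ruelle, and Panja proved that the Lyapunov exponents of a hard-sphere system with a Gaussian isokinetic thermostat occur in conjugate pairs if the external force is a gradient. Their results give sufficient conditions only. In this paper we determine, in every dimension $d\ge3$, all smooth forces $F(r,p)$ that guarantee the pairing, with no restriction on their dependence on the momentum. For the Lorentz gas, apart from terms that the thermostat cancels, they are the forces $E+p\times b$ with $\nabla\times E=0$ and $\nabla\cdot b+E\cdot b=0$, and their analogues in higher dimensions. For two or more identical hard spheres, the field must be either electric and curl-free, or magnetic and divergence-free. The two cannot be combined. For every other force, and every sufficiently small diameter, finitely many fixed spherical scatterers can be placed so that the largest and smallest exponents of a periodic orbit violate the rule. The proof uses nearly grazing collisions to turn the pairing into an identity between linear responses.

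Keywords: Conjugate pairing rule, Gaussian thermostat, Hard-sphere gas, Lorentz gas, Grazing collisions

## I. Introduction

In non-equilibrium molecular dynamics, a fluid driven by an external field is commonly held at constant kinetic energy by a Gaussian thermostat [1]. The dynamics then contracts phase-space volume, and transport coefficients are related to the sum of the Lyapunov exponents. In many such systems the nontrivial exponents form pairs with a common sum. This is the *conjugate pairing rule* (CPR). Its practical value is that the whole sum can be found from the largest and smallest exponents alone [2].

Dressler [3] proved the CPR for constant friction, and Dettmann and Morriss [4] proved it for the isokinetic thermostat with smooth potentials. Hard-core interactions were treated by Wojtkowski and Liverani [5], within a general theory of conformally symplectic dynamics, and by Ruelle [6]. Panja [7] gave an elementary proof for the Lorentz gas and the hard-sphere gas. That proof requires a potential force depending only on position, and Ref. [7] points out both that momentum-dependent forces are excluded and that a failure of the proof need not mean a failure of the rule. Panja and van Zon [8] likewise note that no necessary condition is known.

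The closest work on momentum-dependent forces is by Dolowschiák and Kovács [9]. They gave a Hamiltonian formulation of the three-dimensional Lorentz gas when $E=-\nabla\phi$ and $b=e^{\phi}\,\nabla\times a$. They also found numerically that the CPR holds for perpendicular uniform fields and fails otherwise. Earlier, Bonetto, Cohen and Pugh [10] had used numerically computed periodic orbits to test the rule for the isoenergetic thermostat.

The purpose of this paper is to prove the converse of the pairing theorem, starting from an arbitrary force $F(r,p)$. In Sec. II we show that, for the Lorentz gas, the forces of Ref. [9] and their higher-dimensional analogues are the only ones that guarantee the CPR. In Sec. III we show that, for the hard-sphere gas, the only alternative to a curl-free force is a purely magnetic one. In both cases sufficiency is essentially known [5,9], and the new result is necessity. Section IV discusses the scope of the theorems.

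## II. Proof of the condition for the CPR for the Lorentz gas

The formulas of this section are needed again in Sec. III, so we write them for $N$ identical spheres of unit mass and diameter $\sigma$. The Lorentz gas is the case $N=1$, $\sigma=0$.

The spheres move in $\mathbb R^d$ or on a flat torus, with $d\ge3$, among disjoint fixed spherical scatterers of arbitrary radii. Collisions are elastic and specular. The force $F(r,p)$ is smooth, and bounded for $|p|\le1$. Put $R=(r_1,\dots,r_N)$, $P=(p_1,\dots,p_N)$ and $\mathbf F=(F(r_1,p_1),\dots,F(r_N,p_N))$. A flight obeys

$$\dot R=P,\qquad \dot P=f\equiv\mathbf F-\alpha P,\qquad \alpha=\mathbf F\cdot P,\qquad |P|=1. \tag{1}$$

We call a force *inert* if $\mathbf F$ is parallel to $P$ whenever $|P|=1$. Constant friction is an example. The thermostat cancels an inert force, so adding one does not change the motion. We consider only trajectories whose collisions are transversal, occur one at a time, and do not accumulate.

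The two trivial exponents are removed as in Refs. [4,7]. Write a variation as $\delta R=\xi+\tau P$, $\delta P=\eta+\tau f$, with $\xi,\eta\perp P$, and discard $\tau$. Components are taken in an orthonormal frame of $m=dN-1$ vectors perpendicular to $P$. The frame obeys $\dot{\hat e}=-(f\cdot\hat e)P$ in flight and is reflected with $P$ at collisions. With $\Pi=I-PP^T$, Appendix A gives

$$\dot\xi=\eta,\quad \dot\eta=K\xi+G\eta,\qquad K=\Pi\frac{\partial\mathbf F}{\partial R}\Pi-ff^T,\quad G=\Pi\frac{\partial\mathbf F}{\partial P}\Pi-\alpha I. \tag{2}$$

At a collision, let $\nu$ be the unit normal of the wall in configuration space, $Q=I-2\nu\nu^T$ the reflection, and $c=-\nu\cdot P_->0$. The components of $\xi$ are continuous, and those of $\eta$ jump by $S\xi$, where

$$S=2c\,Y^TWY+c^{-1}(f_--Qf_+)\nu^T,\qquad Y\xi=\xi+c^{-1}(\nu\cdot\xi)P_-. \tag{3}$$

Here $W$ is the symmetric curvature matrix of the wall. For $x$ tangent to the wall, $x\cdot Wx=|x_i|^2/\rho$ if sphere $i$ hits a scatterer of radius $\rho-\sigma/2$. If spheres $i$ and $j$ collide, $x\cdot Wx=|x_i-x_j|^2/(\sqrt2\,\sigma)$.

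Let $L(t,s)$ propagate $(\xi,\eta)$ from time $s$ to time $t$. The exponents $\lambda_1\ge\dots\ge\lambda_{2m}$ are the growth rates of the singular values of $L(t,0)$, whenever these rates exist. The CPR states that $\lambda_l+\lambda_{2m+1-l}$ is independent of $l$. In particular it implies

$$\lambda_1+\lambda_{2m}=\frac1m\sum_{l=1}^{2m}\lambda_l . \tag{4}$$

For a vector field $E(r)$ and an antisymmetric matrix field $B(r)$, define

$$C(u,v)=v\cdot\partial_uE-u\cdot\partial_vE,\qquad H(u,v,z)=\sum_{\rm cyclic}(\partial_z+E\cdot z)\;u\cdot Bv . \tag{5}$$

Thus $C=dE$ and $H=dB+E\wedge B$. In three dimensions, with $Bp=p\times b$, these are $\nabla\times E$ and $\nabla\cdot b+E\cdot b$.

**Theorem 1.** *For the Lorentz gas in dimension $d\ge3$, the following are equivalent.*

*(a) The CPR holds on every trajectory, for every arrangement of scatterers.*

*(b) Equation (4) holds on every periodic orbit of every finite arrangement.*

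*(c) Up to an inert force, $F=E(r)+B(r)p$ with $B$ antisymmetric and $C=H=0$.*

Clearly (a) implies (b). We show that (c) implies (a), and then that (b) implies (c).

*Sufficiency.* Suppose that $\mathbf F=\mathbf E(R)+\mathbf B(R)P$ with $\mathbf B$ antisymmetric, and let $\mathcal B=\Pi\mathbf B\Pi$. For two solutions of the tangent dynamics, put

$$\omega=\xi\cdot\hat\eta-\eta\cdot\hat\xi-\xi\cdot\mathcal B\hat\xi . \tag{6}$$

Appendix A shows that $\omega$ is continuous at collisions, and that in flight

$$\dot\omega=-\alpha\omega-\mathbf C(\xi,\hat\xi)-\mathbf H(\xi,\hat\xi,P), \tag{7}$$

where $\mathbf C,\mathbf H$ are formed from $\mathbf E,\mathbf B$ as in Eq. (5). Under (c) the last two terms vanish. In the variables $(\xi,\eta-\frac12\mathcal B\xi)$, $\omega$ is the standard symplectic form, and $L(t,0)$ multiplies it by $\exp(-\int_0^t\alpha)$. The singular values therefore form pairs with this product. The change of variables and its inverse are bounded, so the exponents form pairs with sum $-\langle\alpha\rangle$.

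*Test orbits.* From now on we assume (b). Fix a point $r_0$, write $r=r_0+\epsilon x$, and rescale time by the same factor. The force becomes $\epsilon F(r_0+\epsilon x,p)$, so that

$$f,\;G=O(\epsilon),\qquad K,\;\dot f,\;\dot G=O(\epsilon^2). \tag{8}$$

We start from a periodic orbit of the force-free system, which we call a *loop*. For the Lorentz gas it is a triangle with a small scatterer at each corner and with one side in a prescribed direction. Loops for the gas are described in Sec. III.

Fix a sphere $i$. Call a vector *transverse* if its only nonzero component is the $i$-th, and that component is perpendicular to $p_i$. For the Lorentz gas this just means perpendicular to $P$. Appendix B proves the following for small $\epsilon$.

**(P1)** The loop continues to a periodic orbit, of period $T$, that depends smoothly on $\epsilon$. This orbit continues in turn, for small $\delta$, if we impose finitely many kicks, each turning $p_i$ through an angle $\delta$.

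**(P2)** There is a radius $\rho_*>\sigma/2$ with the following property. Call a transverse unit vector $u$ *admissible* at time $t$ if, during one period, no sphere centre visits the closed ball of radius $\rho_*$ about $r_i(t)-\rho_*u$, except centre $i$ at time $t$. Then every transverse unit vector is admissible outside short neighbourhoods of the collisions of sphere $i$. We call these times *free*. Across each of the neighbourhoods there is an admissible $u(t)$ with Lipschitz components.

*Grazing collisions.* Choose times $t_1<\dots<t_n$ in one period at which no collision occurs, and admissible vectors $u_l$ at these times. Put $t_{n+1}=t_1+T$ and $u_{n+1}=u_1$. Kick $p_i$ towards $u_l$ at each $t_l$, and use (P1). At each kick, insert a scatterer that produces the kick by specular reflection. Give these scatterers a radius $\rho-\sigma/2>0$ independent of $\delta$, with $\rho<\rho_*$.

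We check that the result is a true orbit. As $\delta\to0$, the region that the $l$-th new scatterer excludes to the centres tends to the ball of radius $\rho$ about $r_i(t_l)-\rho u_l$. This lies inside the ball of (P2). The unkicked orbit therefore touches it only at $t_l$, and

$$\kappa_l\equiv2\left(|p_i|^2/\rho+u_l\cdot\dot p_i\right)>0 .$$

So the squared distance to its centre is strictly convex near $t_l$, and there are no further contacts for small $\delta$. The points $r_i(t_l)-\frac12\sigma u_l$ are distinct by admissibility, and they lie outside the old scatterers. All scatterers are thus disjoint if $\rho$ is close enough to $\sigma/2$.

Let $M$ be the monodromy matrix of this orbit, and let $\varrho$ denote the spectral radius. Equation (4) reads

$$\varrho(M)=|\det M|^{1/m}\,\varrho(M^{-1}).$$

By Eqs. (2) and (3), as $\delta\to0$,

$$|\det M|^{1/m}\to\mu\equiv\exp\Big(\frac1m\oint\operatorname{tr}G\,dt\Big),$$

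where the integral is over the unkicked orbit.

At the $l$-th new collision $c\to0$ and $\nu\to u_l$, so Eq. (3) gives $cS\to\kappa_lu_lu_l^T$. This is the familiar rank-one singularity of a grazing collision [11]. After multiplication by $c$, the collision map and its inverse both tend, up to sign, to

$$(\xi,\eta)\mapsto\kappa_l\,\big(0,\;(u_l\cdot\xi)\,u_l\big).$$

Hence $M$ and $M^{-1}$, multiplied by the product of these factors $c$, tend to matrices of rank at most one. The spectral radius of such a matrix is the modulus of its trace.

To write the traces, let $A(t,s)$ be the upper right block of $L(t,s)$ for the unkicked orbit. Thus $\xi(t)=A(t,s)\eta(s)$ when $\xi(s)=0$. For $s<t$, and for vectors $u$ transverse at $s$ and $v$ transverse at $t$, define the forward and backward responses

$$\Phi=v\cdot A(t,s)u,\qquad \Psi=-u\cdot A(s,t)v . \tag{9}$$

Let $\Phi_l,\Psi_l$ be their values for the step from $(t_l,u_l)$ to $(t_{l+1},u_{l+1})$. The two traces are $\pm\prod\kappa_l\Phi_l$ and $\pm\prod\kappa_l\Psi_l$. Since the spectral radius is continuous, we obtain

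$$\prod_{l=1}^n|\Phi_l|=\mu\prod_{l=1}^n|\Psi_l| . \tag{10}$$

*A dense chain of grazing collisions.* Equation (10) involves only the unkicked orbit, so we may now refine the times $t_l$. Take $t_1=s$ and $t_2=t$ free, with any transverse unit vectors $u$ and $v$. By (P2) there is an admissible Lipschitz field $u(\cdot)$ on $[t,s+T]$ that begins at $v$ and ends at $u$. Let the remaining $t_l$ fill this interval, with $u_l=u(t_l)$.

For a step of length $\ell$ within a flight, Eq. (2) gives

$$A(t_{l+1},t_l)=\ell\,(I+\tfrac12\ell G)+O(\ell^3),\qquad -A(t_l,t_{l+1})=\ell\,(I-\tfrac12\ell G)+O(\ell^3).$$

Also $u_{l+1}\cdot u_l=1+O(\ell^2)$ in the moving frame. So $\Phi_l/\Psi_l=1+\ell\,u_l\cdot Gu_l+O(\ell^2)$. For the boundedly many steps that contain a collision, the ratio is $1+O(\ell)$. In the limit, Eq. (10) becomes

$$|\Phi|\,\exp\int_t^{s+T}u(t')\cdot G\,u(t')\,dt'=\mu\,|\Psi| . \tag{11}$$

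This has three consequences.

First, take $t$ near $s$ and $v$ near $u$, so that $\Phi\ne0$. The integral then cannot depend on the choice of $u(\cdot)$ between its endpoints. Since $d\ge3$, the transverse unit vectors form a connected set, and on any short free interval we can turn $u(\cdot)$ to an arbitrary direction and back. Hence $u\cdot Gu$ is independent of the transverse unit vector $u$ at free times. Dividing by $\epsilon$ and letting $\epsilon\to0$, we find, with $J=\partial F/\partial p$,

$$u\cdot Ju=h(r,p)\qquad\text{for all unit vectors }u\perp p, \tag{12}$$

for some function $h$. This holds everywhere, because $r_0$ and the prescribed momentum are arbitrary. Thus $\theta_i\equiv u\cdot Gu=\epsilon h(r_i,p_i)-\alpha$ is well defined at all times.

Second, letting $t\downarrow s$ and $v\to u$ in Eq. (11) gives

$$\oint\theta_i\,dt=\frac1m\oint\operatorname{tr}G\,dt . \tag{13}$$

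Third, inserting Eq. (13) in Eq. (11) gives $|\Phi|=w|\Psi|$, where $w=\exp\int_s^t\theta_i\,dt'$. The product of the bilinear forms $\Phi-w\Psi$ and $\Phi+w\Psi$ vanishes identically, so one of them does. If $\Phi$ and $\Psi$ are both positive for one pair $u,v$, as they are for $t$ near $s$, it follows that

$$\Phi=w\Psi\qquad\text{for all transverse }u,v . \tag{14}$$

*The form of the force.* We use a classical fact [12]. On a round sphere of dimension at least two, a smooth tangent vector field whose symmetrized covariant derivative is everywhere a multiple of the identity is the tangential part of $E+Bp$, for a constant vector $E$ and a constant antisymmetric matrix $B$.

By Eq. (12), this applies to the tangential part of $F(r,\cdot)$ on $|p|=1$. The normal part is inert, so we may take $F=E(r)+B(r)p$. The coefficients are smooth, being integral moments of $F$. We now have $\theta_i=-\alpha$.

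On a short free flight of length $\ell=t-s$, apply Eq. (7) to the solutions with $(\xi,\eta)=(0,u)$ at $s$ and $(\hat\xi,\hat\eta)=(0,v)$ at $t$. Then $\omega(t)=\Phi$ and $\omega(s)=\Psi$. To leading order $\xi(t')=(t'-s)u$ and $\hat\xi(t')=(t'-t)v$, so integration gives

$$\Phi-w\Psi=\tfrac16\ell^3\left[\mathbf C(u,v)+\mathbf H(u,v,P)\right]+O(\ell^4).$$

By Eq. (14), at free times,

$$\mathbf C(u,v)+\mathbf H(u,v,P)=0\qquad\text{for all transverse }u,v . \tag{15}$$

Both terms scale as $\epsilon^2$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$ gives $C(u,v)+H(u,v,p)=0$ at $r_0$ for every unit $p\perp u,v$. Reversing $p$ shows that the two terms vanish separately. Since $d\ge3$, every pair $u,v$ is perpendicular to some $p$, so $C=H=0$. This proves Theorem 1.

### A. Further Consequences of this Construction

*(i)* For three-dimensional fields with $\nabla\times E=0$ and $\nabla\cdot b=0$, the CPR is guaranteed exactly when $E\cdot b=0$ everywhere. This agrees with the simulations of Ref. [9].

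*(ii)* Condition (c) says that locally $E=-\nabla\phi$ and $e^{-\phi}B$ is closed. In three dimensions this is the condition for the Hamiltonian formulation of Ref. [9], which asks whether pairing at all times can occur without such a formulation. For forces that guarantee pairing in all arrangements, it cannot.

*(iii)* The proof of sufficiency uses only the symmetry of $W$. A force that guarantees the CPR for spherical scatterers therefore guarantees it for scatterers of every smooth shape.

## III. Proof of the condition for the CPR for the hard-sphere gas

We now take $N\ge2$ and $\sigma>0$. Theorem 1 cannot be applied in dimension $dN$, because a scatterer deflects only one sphere at a time. The argument above therefore probes only transverse directions, and the remaining information has to come from collisions between spheres.

**Theorem 2.** *For $N\ge2$ identical hard spheres in dimension $d\ge3$, the following are equivalent.*

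*(a) The CPR holds on every trajectory, for every diameter and every arrangement of scatterers.*

*(b) For some sequence of diameters tending to zero, Eq. (4) holds on every periodic orbit of every finite arrangement.*

*(c) Up to an inert force, either $F=E(r)$ with $dE=0$, or $F=B(r)p$ with $B$ antisymmetric and $dB=0$.*

In both cases of (c) we have $\mathbf C=\mathbf H=0$, so Eq. (7) gives (a). Again (a) implies (b).

Assume (b). From now on $\sigma$ is the diameter in the rescaled units, and $\epsilon\to0$ along values for which $\epsilon\sigma$ belongs to the sequence in (b). We write $k_j=|p_j|^2$ and refer to it as the energy of sphere $j$.

Appendix B constructs loops containing any prescribed finite list of time windows. In each window all spheres move along prescribed straight lines with nonzero momenta, apart from at most one collision between two of them. If $n$ is the unit vector from centre $j$ to centre $i$, the incoming momenta in such a collision have the form

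$$p_i=q_i-\beta_in,\qquad p_j=q_j+\beta_jn,\qquad \beta_i,\beta_j>0, \tag{16}$$

with $q_i,q_j\perp n$ linearly independent. These collisions can divide $k_i+k_j$ into any two positive parts. The only restrictions on the list are that each sphere keeps its energy from one window to the next, and that the windows are far apart in time. The diameter is then any sufficiently small number.

Except in the last step below, we include a collision with $\beta_1=\beta_j$ between sphere 1 and every other sphere $j$. These collisions exchange no energy, and they ensure (P1). Equations (12)–(14) thus hold, with $0<|p|<1$ in Eq. (12).

*Dependence on the momentum.* Fix $r_0$. Applying the classical fact of Sec. II to each sphere $|p|^2=k$ gives

$$F=e(k)+B(k)p+g(p)\,p, \tag{17}$$

with $B(k)$ antisymmetric and $g$ scalar. Then $h=g$.

Take a window with a collision (16) at time $t_0$, from which sphere $i$ leaves with a given momentum $p$. Let $s<t_0<t$ be free times in this window. For $\epsilon=0$ and a unit vector $u=v$ perpendicular to $p_i(t_0\pm)$,

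$$\Phi=\Psi=t-s+(t-t_0)(t_0-s)\,u\cdot Su>0 .$$

So Eq. (14) applies for small $\epsilon$.

Now let $u$ be any transverse vector at $s$, and put $\xi(t)=A(t,s)u$ and $\chi(t)=-A(s,t)^Tu$. Equation (2) and its adjoint give

$$\ddot\xi=K\xi+G\dot\xi,\qquad \ddot\chi=K^T\chi-\frac{d}{dt}(G^T\chi).$$

At $\epsilon=0$ the matrix $L$ is symplectic, so $\chi=\xi$. Hence $\zeta=\xi-w\chi$ and $\dot\zeta$ are $O(\epsilon)$. By Eq. (8),

$$\ddot\zeta=(G+G^T-2\theta_i)\,\dot\xi+O(\epsilon^2).$$

Equation (14) says that $\Pi_i\zeta=0$, where $\Pi_i(t)$ projects on the transverse vectors. The first two derivatives of $\Pi_i$ are $O(\epsilon)$, so $\Pi_i\ddot\zeta=O(\epsilon^2)$. Dividing by $\epsilon$ and passing to the limit, we get

$$v\cdot(J+J^T-2h)\,\eta_i=0\qquad\text{for all }v\perp p,$$

where $\eta_i$ is the $i$-th component of the force-free $\dot\xi$ after the collision.

The part of $\eta_i$ perpendicular to $p$ drops out by Eq. (12). By Eq. (3), $\eta_i\cdot p$ is an affine function of $t_0-s$, with value $\beta_i\,u\cdot n$ at $s=t_0$. We can choose $u\cdot n\ne0$, since $q_i\neq0$, and then choose $s$ so that $\eta_i\cdot p\ne0$. Therefore

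$$v\cdot(J+J^T)\,p=0\qquad\text{for all }v\perp p .$$

Inserting Eq. (17) gives $v\cdot(2e'+2B'p+\nabla g)=0$, where primes denote $d/dk$. On each sphere $|p|^2=k$, the divergence-free field $2B'p$ is thus minus the gradient of $g+2e'\cdot p$. This function is then harmonic on the sphere, hence constant. We conclude that $B'=0$ and

$$h=g=\gamma(k)-2e'(k)\cdot p \tag{18}$$

for some function $\gamma$.

*Exchange of energy.* Let $J_j=J(r_j,p_j)$. The terms containing $\alpha$ cancel in Eq. (13), which becomes, for each $i$,

$$\oint h(r_i,p_i)\,dt=\frac1m\sum_j\oint\left(\operatorname{tr}J_j-p_j\cdot J_jp_j\right)dt . \tag{19}$$

As $\epsilon\to0$, this holds on the loop itself, with $F$ evaluated at $r_0$.

Choose a loop in which spheres 1 and 2 exchange energy twice: at a point $x$ with normal $n$, and at a point $\bar x$ with normal $\bar n$. For a time $\bar T$ after the first exchange their energies are $\bar k_1,\bar k_2$, and they undergo the displacements $\bar x-x\pm\frac12\sigma(\bar n-n)$. For the rest of the period their energies are $k_1,k_2$.

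Put $\Delta_j=e'(\bar k_j)-e'(k_j)$. The right side of Eq. (19) is the same for $i=1$ and $i=2$, so Eq. (18) gives

$$(T-\bar T)[\gamma(k_1)-\gamma(k_2)]+\bar T[\gamma(\bar k_1)-\gamma(\bar k_2)]=2(\Delta_1-\Delta_2)\cdot(\bar x-x)+\sigma(\Delta_1+\Delta_2)\cdot(\bar n-n).$$

This holds for all $x\ne\bar x$, all $n,\bar n$, all large $T-\bar T$ and $\bar T$, and then all small $\sigma$. Hence $\gamma(k_1)=\gamma(k_2)$ and $\Delta_1=\Delta_2=0$.

So $\gamma$ takes the same value at any two energies that can occur together, which means that $\gamma(|p|^2)p$ is inert. Also $e'$ is a constant vector $e_1$, because $k_1$ and $\bar k_1$ can be any numbers in $(0,1)$.

An inert term does not affect Eq. (13), so we omit it for the moment. What remains of Eq. (17) satisfies $J+J^T=2hI$ with $h=-2e_1\cdot p$. Then $\operatorname{tr}J-p\cdot Jp=(d-k)h$. Since $\oint p_j\,dt=0$, Eq. (19) on the same loop reduces to

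$$0=\sum_j\oint k_j\,e_1\cdot p_j\,dt=\sigma(\bar k_1-k_1)\,e_1\cdot(\bar n-n). \tag{20}$$

Thus $e_1=0$. Since $r_0$ was arbitrary,

$$F=E(r)+B(r)p+\gamma(r,|p|^2)\,p,$$

where $\gamma(r,k_1)=\gamma(r,k_2)$ for energies that can occur together.

*Dependence of the friction on position.* Now $h=\gamma$. For $\epsilon>0$, Eq. (19) with $i=1,2$ gives

$$\oint\left[\gamma(r_0+\epsilon x_1,k_1)-\gamma(r_0+\epsilon x_2,k_1)\right]dt=0 .$$

Use a loop without energy exchange, divide by $\epsilon$, and let $\epsilon\to0$. The result is

$$\nabla_r\gamma(r_0,k_1)\cdot\oint(x_1-x_2)\,dt=0 .$$

The last integral can be made nonzero (Appendix B), and rotating the loop gives it any direction. So $\gamma$ is independent of $r$, and the friction term is inert. We may take $F=E(r)+B(r)p$.

*Electric and magnetic fields at the same point.* The derivation of Eq. (15) now applies to the gas. Written out for sphere $i$, it reads

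$$C(u,v)+H(u,v,p_i)+(u\cdot Bv)\sum_{j\ne i}E(r_j)\cdot p_j=0,\qquad u,v\perp p_i, \tag{21}$$

with $C$, $H$ and $B$ evaluated at $r_i$. As $\epsilon\to0$, all positions tend to $r_0$, and the momenta have arbitrary directions.

Reversing one $p_j$ with $j\neq i$ gives $(u\cdot Bv)(E\cdot p_j)=0$. Hence at each point either $E$ or $B$ vanishes. Reversing $p_i$ then gives $C=H=0$, that is, $dE=0$ and $dB=0$.

*Electric and magnetic fields at different points.* It remains to exclude $E(r_E)\ne0$ together with $B(r_B)\ne0$. In that case $B=0$ and $E=-\nabla\phi$ near $r_E$, while $E=0$ near $r_B$.

Take a loop in which sphere 1 collides only with scatterers, and spheres $2,\dots,N$ are connected by collisions. Rescale the path of sphere 1 about $r_E$, and the other paths about $r_B$. By Appendix B, the periodic variations at $\epsilon=0$ form a space of dimension at most one.

Here $\alpha=E(r_1)\cdot p_1$, so the quantity

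$$(1-|p_1|^2)\,e^{-2\phi(r_1)}$$

is conserved by flights, collisions and kicks. Its differential is nonzero, also at $\epsilon=0$. Using it as a coordinate on a Poincaré section, one of the $2m$ fixed-point equations holds automatically, and the other $2m-1$ have full rank. The implicit function theorem gives (P1) again, and the proof of (P2) is unchanged.

Equation (21) with $i=2$ now yields, as $\epsilon\to0$,

$$\big(u\cdot B(r_B)v\big)\big(E(r_E)\cdot p_1\big)=0\qquad\text{for all }u,v\perp p_2 .$$

The directions of $p_1$ and $p_2$ are arbitrary, so this is a contradiction. Therefore $E\equiv0$ or $B\equiv0$, and Theorem 2 is proved.

### A. Further Consequences of this Construction

*(i)* If (c) fails, then for *every* sufficiently small diameter there is a finite arrangement with a periodic orbit violating Eq. (4). This is just the negation of (b).

*(ii)* Perpendicular uniform electric and magnetic fields guarantee the CPR for one particle, but not for two or more. The obstruction is the last term of Eq. (21). Through the common thermostat, the work done on the other spheres acts as an extra friction on the gyrating sphere $i$.

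*(iii)* Uniform linear forces $F=\Gamma p$ guarantee the CPR exactly when the symmetric part of $\Gamma$ is a multiple of the identity. Thus any anisotropy in a linear friction destroys the guarantee.

## IV. Discussion

Earlier proofs of the CPR start from a two-form that the dynamics preserves up to a factor. We have gone in the opposite direction. Grazing collisions express the extreme exponents through single matrix elements of the propagator. Their pairing forces the reciprocity relation (14) and the sum rule (13), and these determine the force. The conditions obtained along the way resemble the Helmholtz conditions of the inverse problem of the calculus of variations [13], but no Lagrangian or invariant form has been assumed.

It follows that, as properties of the force, the pairing of the extreme exponents on periodic orbits and the pairing of the whole spectrum on all trajectories are equivalent. For the hard-sphere gas, the hypothesis of Ref. [7] cannot be relaxed within the class of smooth one-body forces, except by inert terms, by allowing a multivalued potential, or by passing to the purely magnetic case. In that case $\alpha=0$ and there is no dissipation.

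The theorems have definite limits. The violations occur on periodic orbits, among suitably placed scatterers, and for small diameters. We make no claim about the exponents of the natural steady state in a given arrangement, about a gas without scatterers, or about approximate pairing as $N\to\infty$. The proof needs two transverse directions, so it does not cover hard disks. Isoenergetic thermostats with smooth potentials [10] and thermostats acting on peculiar momenta [8] are not of the form (1), and are not covered either.

## Appendix A

*Flights.* Insert $\delta R=\xi+\tau P$ and $\delta P=\eta+\tau f$ in the linearization of Eq. (1). The position equation gives $\Pi\dot\xi=\eta$ and $\dot\tau=f\cdot\xi$. In the momentum equation the terms $\tau\dot f$ cancel, leaving

$$\dot\eta+(f\cdot\xi)f=\frac{\partial f}{\partial R}\,\xi+\frac{\partial f}{\partial P}\,\eta .$$

Projection with $\Pi$ gives Eq. (2), since differentiating components in the moving frame amounts to applying $\Pi\,d/dt$.

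*Collisions.* We account for the time lag between neighbouring collisions as in Refs. [7,14]. Choose $\tau=\nu\cdot\xi_-/c$, so that $\delta R=Y\xi_-$ is tangent to the wall. Then $\delta R=Q\,\delta R=Q\xi_-+\tau P_+$, so $\xi_+=Q\xi_-$. Varying $P_+=QP_-$, with $\delta\nu=W\delta R$, gives

$$Q\eta_+=\eta_-+\tau(f_--Qf_+)+2c\,\delta\nu+2(P_-\cdot\delta\nu)\,\nu .$$

The scalar product of the last two terms with any $z\perp P_-$ is $2c\,Yz\cdot\delta\nu$. This is Eq. (3).

*The form $\omega$.* Let $\mathbf F=\mathbf E+\mathbf BP$. At a collision,

$$f_--Qf_+=\Pi\left[2\big(\nu\cdot\mathbf E+\nu\cdot\mathbf BP_-\big)\nu-2c\,\mathbf B\nu\right].$$

On the space perpendicular to $P_-$, therefore,

$$S-S^T=-2\,\Pi(\mathbf B\nu\nu^T+\nu\nu^T\mathbf B)\Pi=\Pi(Q\mathbf BQ-\mathbf B)\Pi .$$

The right side is the jump of $\mathcal B$ in the moving frame, so $\omega$ is continuous.

In flight $G=\mathcal B-\alpha I$, and Eq. (2) gives

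$$\dot\omega=-\alpha\omega+\xi\cdot(K-K^T-\dot{\mathcal B}-\alpha\mathcal B)\hat\xi .$$

For frame vectors $u,v$ we have $\alpha=\mathbf E\cdot P$ and

$$u\cdot(K-K^T)v=-\mathbf C(u,v)-v\cdot(\partial_u\mathbf B)P-P\cdot(\partial_v\mathbf B)u,$$

$$u\cdot\dot{\mathcal B}v=u\cdot(\partial_P\mathbf B)v+(\mathbf E\cdot u)\,v\cdot\mathbf BP+(\mathbf E\cdot v)\,P\cdot\mathbf Bu .$$

Collecting the terms gives Eq. (7).

## Appendix B

*Construction of the loops.* A collision (16) changes $k_i$ by $\beta_j^2-\beta_i^2$. To turn $(k_i,k_j)$ into $(\bar k_i,\bar k_j)$, choose $\beta_i^2$ strictly between $\max(0,k_i-\bar k_i)$ and $\min(k_i,\bar k_j)$, and put $\beta_j^2=\beta_i^2+\bar k_i-k_i$. Then $q_i,q_j\ne0$, and they can be chosen independent because $d\ge3$.

We first draw the paths with $\sigma=0$. Place the prescribed pieces disjointly, except that colliding spheres meet at their collision point. Extend the pieces slightly beyond their windows, so that no two ends are simultaneous.

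Join the end of each piece to the start of the same sphere's next piece by two segments with a common vertex $z$. Their total length is fixed by the speed and the available time, which is long. So $z$ lies on an ellipsoid whose foci are the two given points.

The choices of $z$ for which a new segment meets an earlier one, other than at the junction, lie in finitely many two-dimensional planes. They are nowhere dense on the ellipsoid because $d\ge3$. So are the choices that leave a corner straight, fold a segment back on itself, or make two collisions simultaneous. We choose the vertices one at a time, avoiding these sets. Rotating $z$ about the focal axis changes $\oint x_j\,dt$, so we can also arrange $\oint(x_1-x_2)\,dt\ne0$.

The resulting segments meet only at corners and collision points, where they have distinct directions. For the Lorentz gas the construction gives a triangle.

Now take $\sigma>0$ small. Displace the colliding pieces by $\pm\frac12\sigma n$, and move each $z$ slightly to keep it on its ellipsoid. At each corner put a scatterer of radius $\sigma/4$ that produces the required reflection, and set $\rho_*=3\sigma/4$. For the Lorentz gas, use scatterers of any small radius $\rho_*$.

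Distinct segments are a positive distance apart away from their common ends. By Eq. (16), the pieces of two colliding spheres lie on opposite sides of a slab of width $\sigma$ perpendicular to $n$. Hence no unintended contacts occur.

*Proof of (P1).* We use the standard argument on neutral vectors [15]. At $\epsilon=0$, the quantity $\xi\cdot\eta$ grows at the rate $|\eta|^2$ in flight, and jumps by $2c\,Y\xi\cdot WY\xi\ge0$ at collisions. A periodic variation must therefore have $\eta=0$, and $WY\xi=0$ at every collision.

When sphere $j$ hits a scatterer, this gives $\xi_j=\tau_jp_j$. The relation persists, in both directions of time, up to the adjacent pair collisions of sphere $j$, and every such stretch contains a scatterer collision. At a pair collision, $\xi_i-\xi_j$ is parallel to $p_i-p_j$. The momenta are independent, so $\tau_i=\tau_j$, and the collision preserves this common value.

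Thus $\tau_j$ is constant on each group of spheres connected by collisions. With two groups, the condition $\xi\perp P$ leaves a space of dimension at most one. With one group it gives $\xi=0$, so 1 is not an eigenvalue of the linearized return map. The force and the kicks perturb that map smoothly, and the implicit function theorem gives (P1).

*Proof of (P2).* Fix the neighbourhoods of the collisions first, short compared with all segments. Then choose $\sigma$ and $\rho_*$ small, and finally $\epsilon$.

At a free time the ball in (P2) is too small to reach any other segment. The present arc has curvature $O(\epsilon)$, so it touches the ball only once.

Near a collision of sphere $i$ at time $t_0$, choose a unit vector $u_0$ perpendicular to both $p_i(t_0-)$ and $p_i(t_0+)$. Let $u(t)$ be its normalized projection perpendicular to $p_i(t)$. The reflection at $t_0$ fixes $u_0$, and collisions of the other spheres fix all transverse vectors. So the components of $u(t)$ are Lipschitz.

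For $t'$ on either arc adjacent to the collision, the vector $D=r_i(t')-r_i(t)$ satisfies

$$|D|\ge\text{const}\,|t'-t|,\qquad u(t)\cdot D=O(\epsilon|t'-t|^2).$$

Hence $|D+\rho_*u|^2-\rho_*^2=|D|^2+2\rho_*\,u\cdot D>0$ for $t'\ne t$.

If the collision is with another sphere, then $u(t)\cdot n=O(\epsilon)$. Up to $O(\epsilon)$, the centre of the ball is separated from the adjacent arcs of that sphere by the slab of width $\sigma>\rho_*$. All remaining segments are too far away to meet the ball. This proves (P2).
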